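\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\ev}{{\mathbf e}}
\newcommand{\dey}{{{\cal D}Y_{r}(sl(N))_c}}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\debproof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill\rule{5pt}{5pt}}\medskip}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ Step #1: }
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{center}
{\Large\textbf{Classification of Exchange Operators and Centres\\[2mm]
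in Deformed Double Yangians}}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The deformed double Yangian $\dey$ is known to contain exchange subalgebras on the lines $c=-N-Mr$, which are central when $c=-N$. We prove converse and completeness theorems for all $N$ and all irrational $r$ and $r^*=r-c$, the algebra being defined through normal-ordered generating functionals. The elements having a scalar exchange relation with the Lax matrix are identified with the gauge invariants of a bipartite graph. A cycle of this graph carries non-trivial invariants if and only if an explicit linear relation between $r$, $r^*$ and $N$ holds, and they are then freely generated by $N-1$ series. The centre is determined at every level. It is a polynomial algebra at $c=-N$, it is also non-trivial on a second line $c=2r+N$, and it is trivial elsewhere.
\end{abstract}

\section{Introduction}

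The scaling limit of the vertex elliptic algebra of \cite{FIJKMY} was studied for $sl(2)$ in \cite{KLP}. Arnaudon, Avan, Frappat and Rossi \cite{AAFR} defined it for $sl(N)$ and called it the deformed double Yangian $\dey$. They showed that on the lines $c=-N-Mr$, $M\in\ZZ$, certain traces of the type introduced in \cite{RSTS} commute with the Lax matrix up to a scalar function. These traces close an exchange algebra, and they are central at $c=-N$.

Later work concerned mainly the elliptic algebra. Avan, Frappat and Ragoucy found critical surfaces labelled by two integers \cite{AFR17}, whose scaling limits are the lines $nr^*-mr=N$, with $r^*=r-c$. They built higher spin generators from quantum minors \cite{AFR19} and studied when these commute \cite{AFR20}. The quantum determinant was treated in \cite{FIR,HLZ}. These constructions start from a given trace formula. They do not say whether other exchange operators exist, whether those found are independent, or whether they exhaust the centre. Complete descriptions of the centre, in the spirit of the Feigin--Frenkel theorem \cite{FF92}, are known for rational and trigonometric quantum vertex algebras \cite{JKMY,KM}, where the deformation parameter is formal.

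\medskip

We answer these questions for $\dey$, with numerical parameters $r,r^*\notin\QQ$. In \cite{AAFR} the algebra is specified at the level of generating functionals, and a converse theorem requires a precise reading of this. We take normal-ordered products of Lax matrices to be regular, and we obtain all other products from the $RLL$ relation. Products may then have poles, as in a deformed chiral algebra \cite{FR}. All our statements refer to this definition, given in Section~\ref{sec:def}.

In a first part we prove that the algebra is non-zero, and we establish the tools needed later. In a second part we classify the exchange elements of arbitrary degree (Theorem~\ref{thm:gauge}) and compute those supported on a cycle (Theorem~\ref{thm:cycle}). For the shortest cycles the result says that the relation $nr^*-mr=N$ is necessary as well as sufficient, that the higher spin operators $w_1,\dots,w_{N-1}$ generate all solutions, and that they do so freely (Corollary~\ref{cor:lines}). In a third part we determine the centre for every $c$ (Theorem~\ref{thm:centre}).

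Several ideas are borrowed. The coproduct between algebras with different values of $r$ is the Hopf family of \cite{KLP}, which we treat as a cogroupoid \cite{Bi}. Lemma~\ref{lem:G} is a local comparison of rational and trigonometric $R$-matrices, related to \cite{TV,GTL} and proved with the Hecke operators of \cite{Lu}. Lemma~\ref{lem:tr} applies to the degenerate affine Schur algebra (see \cite{BI}) a filtration argument of the kind used for Hecke algebras in \cite{CH}. The language of Hopf algebra gauge theory on a graph comes from \cite{AGS}.

\section{The deformed double Yangian}

\subsection{The $R$-matrix}

Let $N\ge2$, $V=\CC^N$ and $\omega=e^{2i\pi/N}$. A star means that $r$ is replaced by $r^*=r-c$. \emph{We assume throughout that the complex numbers $r$ and $r^*$ are not rational.} They must also avoid the negative real axis for the double sine function to be defined. Our spectral parameter is $u=i\beta/\pi$, where $\beta$ is that of \cite{AAFR}. Set
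\[
[u]=\sin\frac{\pi u}{r},\qquad q^u=e^{i\pi u/r},\qquad
\epsilon_{ij}=\frac{2(i-j)}{N}-{\rm sgn}(i-j).
\]
We use a basis in which the matrix $h$ of \cite{AAFR} is diagonal, $he_j=\omega^je_j$, and we then rescale $h$ so that $\det h=1$. The matrix $\widehat R$ of \cite{AAFR} becomes $R(u)=\varrho(u)\bar R(u)$, where $\bar R(u)$ fixes $e_i\otimes e_i$ and, for $i\ne j$,
\begin{gather}
\bar R(u)\,e_i\otimes e_j=
\frac{[u]\,q^{-\epsilon_{ij}}\,e_i\otimes e_j+[1]\,q^{u\epsilon_{ij}}\,e_j\otimes e_i}{[u+1]}\,,
\label{eq:R}\\
\varrho(u)=\frac{S_2(r-u)\,S_2(1+u)}{S_2(u)\,S_2(r+1-u)}\,.
\end{gather}
This follows from the cotangent form of the $R$-matrix in \cite{AAFR}, because the average $\frac1N\sum_{k=0}^{N-1}\omega^{-jk}\cot\frac{\theta+k\pi}{N}$ equals $\cot\theta$ for $j=0$ and $e^{i\theta(2j/N-1)}/\sin\theta$ for $0<j<N$. The double sine function $S_2(x)=S_2(x|r,N)$ has its zeros at $-jr-kN$ ($j,k\ge0$) and its poles at $jr+kN$ ($j,k\ge1$). It obeys $S_2(x)=2\sin\frac{\pi x}{N}\,S_2(x+r)=2[x]\,S_2(x+N)$.

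Define $U$, and $U_m$ for $m\in\ZZ$, by
\[
U(u)=\frac{\sin\frac{\pi(u+1)}{N}\,\sin\frac{\pi(u-1)}{N}}{\sin^2\frac{\pi u}{N}}\,,
\qquad U_0=1,\qquad U_{m+1}(u)=U_m(u)\,U(u+mr).
\]
Note that $\prod_{k=0}^{N-1}U(u+k)=1$. By Theorem 1 of \cite{AAFR}, $R$ obeys the Yang--Baxter equation and
\begin{equation}
R_{12}(u)R_{21}(-u)=U(u),\qquad
R_{12}(u+mr)=U_m(u)^{-1}\,h_1^{-m}R_{12}(u)\,h_1^{m}.
\label{eq:per}
\end{equation}
The same relations hold for $\bar R$ with $U$ replaced by $1$. The matrix $R$ commutes with $g\otimes g$ when $g$ is diagonal or is the cyclic shift of the basis. The poles of $R^{\pm1}$ lie in $\ZZ+r\ZZ$, and $R$ has no pole at a positive rational point.

We also allow the auxiliary value $r=\infty$. With $P$ the permutation matrix, it is defined by $[u]=u$, $q=1$ and
\[
\bar R(u)=\frac{u+P}{u+1}\,,\qquad
\varrho(u)=\frac{\Gamma(\frac uN)\,\Gamma(1+\frac uN)}{\Gamma(\frac{u+1}N)\,\Gamma(1+\frac{u-1}N)}\,.
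\]
Only quasi-periodicity is lost. For any two values $r,r'$, the functions $\varrho,\varrho'$ have the same order at each rational point and the same residue at $0$. Hence $\phi=\varrho/\varrho'$ is regular and non-zero on $\QQ$, with $\phi(0)=1$ and $\phi(u)\phi(-u)=1$.

Consider the relation
\begin{equation}
R_{12}(u-v)\,L_1(u)\,L_2(v)=L_2(v)\,L_1(u)\,R'_{12}(u-v).
\label{eq:RLL}
\end{equation}
The leading coefficient of $R(u)$ at $u=-1$ has image $\Lambda^2V$. Therefore the product $L_1(u)L_2(u-1)\cdots L_s(u-s+1)$ preserves $\Lambda^sV$. We call its restriction $L^{[s]}(u)$, and we put $\qdet L(u)=L^{[N]}(u)$. If $\ev$ spans $\Lambda^NV$, then
\begin{equation}
R_{10}(u)\cdots R_{N0}(u-N+1)\,\ev=\ev,\qquad
R_{0N}(u+N-1)\cdots R_{01}(u)\,\ev=\ev.
\label{eq:detR}
\end{equation}
Indeed $L_1=R_{10}$ solves (\ref{eq:RLL}) with $r'=r$, and $L_{ab}e_j=0$ unless $a=b$ or $a=j$. Compute $\qdet L(u)\,e_j$ from a component whose first row index is $j$. A single term survives, with coefficient $\frac{[u-N+1]}{[u]}\prod_{k=0}^{N-1}\varrho(u-k)=1$. This is the first identity, and the second follows by unitarity.

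\subsection{The local algebras}

A \emph{class} is a coset $\kappa\in\CC/\QQ$. A spectral parameter $u\in\kappa$ stands for $u_0+\xi$, with $u_0\in\kappa$ and $\xi$ a formal variable. Let $\cP_\kappa(r,r')$ be the algebra generated by the Taylor coefficients of the $L_{ij}(u)$ at all points of $\kappa$, subject to (\ref{eq:RLL}) with denominators cleared. By (\ref{eq:detR}), $\qdet L(u)$ is central in it. We set
\[
\cD_\kappa(r,r')=\cP_\kappa(r,r')/\langle\qdet L-1\rangle,\qquad
\cD_\kappa=\cD_\kappa(r,r^*),\qquad H_\kappa=\cD_\kappa(r,r).
\]
We write $\check R=PR$, and $\sigma_\delta$ for the shift $L(u)\mapsto L(u+\delta)$.

\begin{lemm}\label{lem:inv}
In $\cD_\kappa(r,r')$ the matrices $L(u)$ and $L(u)^t$ are invertible. The entries of their inverses are universal polynomials in the entries of the $L(u+k)$, $|k|<N$. Moreover $(L(u)^t)^{-1}=(L(u+N)^{-1})^t$.
\end{lemm}

\debproof Write $\ev=\sum_je_j\otimes\hat e_j=\pm\sum_j\hat e_j\otimes e_j$, and let $\hat L$ be the matrix of $L^{[N-1]}$ in the basis $\hat e_j$. Then $\qdet L=1$ gives
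\[
L(u)\,\hat L(u-1)^t=\II=\hat L(u+N-1)\,L(u)^t .
\]
It remains to find inverses on the other sides. Reverse the factors of $L_1(u)\cdots L_N(u+N-1)$ by means of (\ref{eq:RLL}). This involves a product $K$ of leading coefficients of matrices $\check R$. By the Yang--Baxter equation, its leftmost factor can be chosen to act on any two adjacent spaces, and that factor has argument $-1$. Hence $K=\ev\,\zeta$ for a linear form $\zeta$, supported on the tensors $e_{\pi(1)}\otimes\cdots\otimes e_{\pi(N)}$ with $\pi\in{\mathfrak S}_N$. It vanishes on none of them, since the entry of $K$ joining such a tensor to its reverse is a product of non-zero numbers. Thus $\zeta$ is non-degenerate in its first and in its last argument. The relation $\zeta L_1(u)\cdots L_N(u+N-1)=\zeta'$ now gives a left inverse of $L$ and a right inverse of $L^t$.
\finproof

The formulae $\Delta L_{ij}=\sum_kL_{ik}\otimes L_{kj}$ and $S(L)=L^{-1}$ preserve the defining relations. They give homomorphisms $\Delta:\cD_\kappa(r,r'')\to\cD_\kappa(r,r')\otimes\cD_\kappa(r',r'')$ and antihomomorphisms $S:\cD_\kappa(r,r')\to\cD_\kappa(r',r)$. With the counit $L\mapsto\II$ of $H_\kappa$, they form a cogroupoid \cite{Bi}. In particular $H_\kappa$ is a Hopf algebra, and Lemma~\ref{lem:inv} gives $S^2=\sigma_{-N}$. We write $\Delta a=a_1\otimes a_2$.

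\begin{lemm}\label{lem:G}
For each $k$ there is a family $G(u_1,\dots,u_k)$ of invertible power series, one at each point of $\kappa^k$, whose values are weight-preserving endomorphisms of $V^{\otimes k}$, such that
\begin{equation}
\check R_{i,i+1}(u_i-u_{i+1})\,G(u)=G(s_iu)\,\check R'_{i,i+1}(u_i-u_{i+1}).
\label{eq:G}
\end{equation}
Here $s_i$ exchanges $u_i$ and $u_{i+1}$.
\end{lemm}

\debproof Put $x=u_{i+1}-u_i$. The operators $(\pi_i\psi)(u)=(P\bar R)_{i,i+1}(x)\,\psi(s_iu)$ define an action of ${\mathfrak S}_k$ on meromorphic functions with values in $V^{\otimes k}$. Let $\cal O$ be the ring of meromorphic functions regular on $\kappa^k$. The matrix $(x+1)P\bar R(x)$ is regular on $\QQ$ and equals $1$ at $x=0$. Hence $\tau_i=x^{-1}((x+1)\pi_i-1)$ preserves ${\cal O}\otimes V^{\otimes k}$.

Let $e_\mu=e_1^{\otimes\mu_1}\otimes\cdots\otimes e_N^{\otimes\mu_N}$, which is fixed by the Young subgroup ${\mathfrak S}_\mu$. For each minimal coset representative $w$, choose a reduced word and form the corresponding product $\tau_w$. Then $\tau_we_\mu$ is a multiple of the permuted tensor $we_\mu$, plus tensors with fewer inversions. The multiple is a unit of $\cal O$, because $(x+1)[x]/(x[x+1])$ has no rational zero or pole. So the $\tau_we_\mu$ form an $\cal O$-basis.

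Likewise the $\pi_we_\mu$ form a basis over the meromorphic functions. There is therefore a unique meromorphic matrix $\bar G$ which fixes every $e_\mu$ and intertwines the actions for $r'$ and $r$. It sends one $\cal O$-basis to the other, so it is invertible over $\cal O$. Take $G=\bar G\prod_{i<j}\gamma(u_i-u_j)$, where $\gamma$ equals $1$ at positive rational points, $\phi^{-1}$ at negative ones, and $\phi^{-1/2}$ at $0$.
\finproof

\begin{thm}\label{thm:nonzero}
All the algebras $\cD_\kappa(r,r')$ are non-zero.
\end{thm}

\debproof The rule $L_1(u_1)\cdots L_k(u_k)\mapsto G$ defines a linear form on the part of degree $k$ of $\cP=\cP_\kappa(r,r')$. Since $G\,\ev^{\otimes l}\ne0$ for $k=Nl$, no product of values $\qdet L(u_0)$ vanishes. The localisation $\cP_{\rm loc}$ at these central elements is thus non-zero. On each coset of $\ZZ$ in $\kappa$, solve recursively
\[
\eta(u)\,\eta(u-1)\cdots\eta(u-N+1)=(\qdet L(u))^{-1},
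\]
starting from $\eta=1$ at $N-1$ consecutive points. Then $L\mapsto\eta L$ defines a unital homomorphism $\jmath:\cD_\kappa(r,r')\to\cP_{\rm loc}$.
\finproof

A cogroupoid whose algebras are all non-zero has the following properties \cite[Section 2]{Bi}.
\begin{itemize}
\item[(G1)] Only scalars are invariant under the left coaction on $\cD_\kappa(r,r')$, and likewise for the right coaction.
\item[(G2)] $\Delta$ is injective. Its image consists of the tensors $\sum x\otimes y$ with $\sum\Delta x\otimes y=\sum x\otimes\Delta y$, the middle factor being $\cD_\kappa(r',r')$.
\item[(G3)] The map $H_\kappa\otimes\cD_\kappa\to\cD_\kappa\otimes\cD_\kappa$, $a\otimes d\mapsto a_1\otimes S(a_2)d$, is bijective. Its inverse is $z\otimes d\mapsto z_1\otimes z_2d$.
\end{itemize}
Note also that the $N^2$ elements $L_{ij}(u_0)$ are linearly independent. Up to scalars they are permuted transitively by the automorphisms $L\mapsto gLg'$, with $g,g'$ cyclic shifts rescaled to determinant $1$, so none of them vanishes. They have distinct weights for diagonal $g,g'\in SL_N$.

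\subsection{Definition of the algebra}\label{sec:def}

Fix any translation invariant total order $\prec$ on $\CC/\QQ$. It plays the role of normal ordering: a product $\bL=L_1(u_1)\cdots L_k(u_k)$ is \emph{ordered} if the classes of the $u_i$ do not decrease. For a finite set $\Sigma$ of classes, let $\cD_\Sigma$ be the tensor product of the $\cD_\kappa$, $\kappa\in\Sigma$, in increasing order. The space underlying $\dey$ is
\[
\cD=\bigcup_\Sigma\cD_\Sigma .
\]
It is spanned by the Taylor coefficients of ordered products. The \emph{support} of $x$ is the smallest $\Sigma$ with $x\in\cD_\Sigma$.

An arbitrary product $\bL$ is defined by ordering it with (\ref{eq:RLL}), where $R'=R^*$. By the Yang--Baxter equation and unitarity, the result does not depend on the way this is done, and (\ref{eq:RLL}) holds for any two adjacent factors. By (\ref{eq:detR}), the relation $\qdet L=1$ also holds inside any product. The products are power series with coefficients in $\cD$, with possible poles in the differences $u_i-u_j$.

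Call two distinct classes \emph{linked} if they differ by a multiple of $r$ or by a multiple of $r^*$. Poles arise only from linked classes standing in the wrong order. Suppose that $\Sigma$ and $\Sigma'$ are disjoint, and that no class of $\Sigma$ is linked to a smaller class of $\Sigma'$. Then multiplication $\cD_\Sigma\otimes\cD_{\Sigma'}\to\cD_{\Sigma\cup\Sigma'}$ is bijective, since it involves only invertible $R$-matrices.

An element $x\in\cD_\Sigma$ is an \emph{exchange element} if, for all $v$ outside a countable set,
\[
L(v)\,x=x(v)\,L(v)\qquad\mbox{for some }x(v)\in\cD_\Sigma .
\]
This covers the relations of \cite{AAFR}, where $x(v)$ is a multiple of $x$, and also their derivatives. We call $x$ \emph{central} if, at every point, $L(v)x$ has no pole and equals $xL(v)$. Poles must be excluded because, as in a vertex algebra, they represent contact terms in the commutator.

\section{Traces and poles}

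\subsection{Traces of the local Hopf algebra}

An element $a\in H_\kappa$ is a \emph{trace} if $a_1\otimes a_2=a_2\otimes a_1$. Put $\chi_s(u)=\Tr L^{[s]}(u)$. These series commute, by the usual transfer matrix argument. The \emph{torus} is the group of characters $L\mapsto g$ of $H_\kappa$, with $g\in SL_N$ diagonal.

\begin{lemm}\label{lem:tr}
(i) The traces form a polynomial algebra $\cT_\kappa$, freely generated by the Taylor coefficients of $\chi_1,\dots,\chi_{N-1}$ at the points of $\kappa$.

(ii) Let $C\subset H_\kappa$ be a finite-dimensional subcoalgebra. If $C$ is cocommutative, or if all elements of the torus agree on $C$, then $C\subset\CC1$.
\end{lemm}

\debproof We first treat the bialgebra $\cP=\cP_\kappa(r,r)$. We show that its traces are freely generated by the coefficients of $\chi_1,\dots,\chi_N$, and that a subcoalgebra as in (ii) consists of polynomials in the coefficients of $\chi_N$. We may work in a fixed degree $k$.

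\step1 Let $r=\infty$. Let $\sA$ be the subalgebra of $E={\rm End}(V^{\otimes k})[u_1,\dots,u_k]$ formed by the solutions of (\ref{eq:G}) with $\check R=\check R'=1+uP$. For a finitely generated module $X$ over the symmetric polynomials, let $X^\circ$ be the space of linear forms which vanish on $IX$ for some ideal $I$ of finite codimension with zeros in $\kappa^k/{\mathfrak S}_k$. The space $E^\circ$ is spanned by Taylor coefficients, and $X\mapsto X^\circ$ is exact by the Artin--Rees lemma. Hence the part of degree $k$ of $\cP$ is the coalgebra $\sA^\circ$.

Filter $\sA$ by the degree in the $u_i$. Taking leading terms in (\ref{eq:G}) gives $\gr\sA\subset\sA_0=(gl_N[t]^{\otimes k})^{{\mathfrak S}_k}$. Conversely, $\sA$ contains the coefficients of $v^{-p-1}$ in the entries of $\prod_i(1+P_{i0}/(u_i-v))$. Their leading terms are $-\sum_iE_{ab}^{(i)}u_i^p$, and these generate $\sA_0$. So $\gr\sA=\sA_0$.

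\step2 Let $\lambda=(s_1,\dots,s_l)$ be a partition of $k$ with parts at most $N$. Let $\sB_\lambda$ be the ring of polynomials in $z_1,\dots,z_l$ which are symmetric in the variables belonging to equal parts. Evaluation of $\chi_{s_1}(z_1)\cdots\chi_{s_l}(z_l)$ defines a filtered map $\theta_\lambda:\sA\to\sB_\lambda$. It is linear over the symmetric polynomials and kills commutators. Put $\theta=\oplus_\lambda\theta_\lambda$.

The graded dual of $\sA_0$ is the space of homogeneous polynomials of degree $k$ in the coefficients of $X(t)\in gl_N[t]$. The transpose of $\gr\theta$ sends monomials in the coefficients of the $\chi_s$ to the same monomials in the coefficients of $\Tr\Lambda^sX(t)$. By the theorem of Ra\"{\i}s and Tauvel \cite{RT}, the latter coefficients, for $1\le s\le N$, freely generate the polynomials invariant under the adjoint action of $gl_N[t]$. Thus $\gr\theta$ is onto, and its kernel is spanned by commutators. Lifting these commutators and using induction on the degree, we get $\sA/[\sA,\sA]\simeq\oplus_\lambda\sB_\lambda$. Applying $X\mapsto X^\circ$ proves the claim on traces.

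\step3 The subcoalgebra $C$ is dual to a quotient of $\sA$. Under either hypothesis the diagonal copy of the simple Lie algebra $sl_N$ vanishes in this quotient. Let $J$ be the two-sided ideal it generates. Then $\gr J\supset sl_N[t]\,\sA_0$, because $[sl_N,sl_N[t]]=sl_N[t]$. A polynomial killed by the left action of $sl_N[t]$ takes the same value at an invertible $X(t)$ and at ${\rm diag}(\det X(t),1,\dots,1)$. It is therefore a polynomial in the coefficients of $\det X(t)$. The induction of Step 2 now gives $J=\ker\theta_{(N,\dots,N)}$ if $N$ divides $k$, and $J=\sA$ otherwise. This proves the claim on $C$.

\step4 For finite $r$, take $G$ from Lemma~\ref{lem:G} with $r'=\infty$. Then $\bL\mapsto G\,\bL\,G^{-1}$ is a coalgebra isomorphism $\cP_\kappa(r,r)\to\cP_\kappa(\infty,\infty)$ which respects the torus. By (\ref{eq:G}), $G$ preserves antisymmetry in the spaces $i,i+1$ when $u_{i+1}=u_i-1$. The isomorphism therefore sends each product of $\chi$'s to the same product, and both claims carry over.

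\step5 The map $\jmath$ of Theorem~\ref{thm:nonzero} is a bialgebra section of $\cP_{\rm loc}\to H_\kappa$. As a coalgebra, $\cP_{\rm loc}$ is the direct limit of copies of $\cP$ under multiplication by values of $\qdet L$. Hence a trace, or a finite-dimensional subcoalgebra, of $H_\kappa$ lifts to $\cP$. This gives (ii) and the generation in (i). Finally $\jmath(\chi_s)$ is $\chi_s$ times a product of shifts of $\chi_N^{\pm1}$, so the coefficients of the $\jmath(\chi_s)$, $s<N$, are algebraically independent.
\finproof

\subsection{Poles of monodromy matrices}

Let $\pi_v:H_\kappa\to{\rm End}\,V$ be the representation $L_1(u)\mapsto R_{10}(u-v)$. A finite-dimensional left $H_\kappa$-comodule $X$, with coaction $x\mapsto x_{-1}\otimes x_0$, has the \emph{monodromy matrix}
\[
T_{ij}(v)\,x=\pi_v(x_{-1})_{ij}\,x_0 .
\]
A right comodule is treated as a left comodule by means of $S$. The poles of $T$ lie in $\kappa+r\ZZ$, and those in $\kappa$ have real part bounded below. All the operators used below act locally finitely, so the restriction to finite dimension is harmless.

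By the Yang--Baxter equation and (\ref{eq:detR}), $T$ obeys (\ref{eq:RLL}) with $r'=r$, and $\qdet T=1$. By Lemma~\ref{lem:inv}, if $T$ is regular on a class, then so are $T^{-1}$ and $(T^t)^{-1}$. Such a factor can therefore be \emph{cancelled} from either end of a product of matrices with mutually commuting entries, without creating poles on that class. The same holds for left multiplication by $L(v)$ in a local algebra.

\begin{lemm}\label{lem:pole}
Let $\Theta(v)$ be a meromorphic family of commuting comodule endomorphisms of $X$, with $\prod_{k=0}^{N-1}\Theta(v-k)=1$. Suppose that $T(v)\Theta(v)x$ has no pole on the class $\kappa+mr$, for some $m\in\ZZ$. Then $x$ is invariant.
\end{lemm}

\debproof By (\ref{eq:per}), $T(v+mr)$ equals $h^{-m}T(v)h^m$ times the action of the character $L(u)\mapsto U_{-m}(u-v)^{-1}\,\II$. This action can be absorbed in $\Theta$, so we take $m=0$.

Let $X_0$ be the space of all $x$ satisfying the hypothesis. It is stable under $\Theta$. Relation (\ref{eq:RLL}) gives, for $a\in H_\kappa$ and $v\in\kappa$,
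\[
a_1\,\pi_v(a_2)=L(v)^{-1}\,\pi_v(a_1)\,a_2\,L(v).
\]
Applied to $a=x_{-1}$, this shows that $X_0$ is a subcomodule.

Let $Y$ be a subquotient of $X_0$ which is irreducible for the coaction and $\Theta$ together. Then $\Theta$ acts by scalars and $Y$ is a simple comodule. Comodules of Taylor coefficients are filtered by the order of derivation, so $Y$ is a subquotient of the comodule with matrix $L_1(u_1)\cdots L_k(u_k)$, for some numbers $u_i\in\kappa$. On $Y$ the matrix $T\Theta$ is thus a scalar multiple of the matrix $\bar T(v)$ induced by $\bar R_{10}(u_1-v)\cdots\bar R_{k0}(u_k-v)$.

Consider the Kronecker product $\bar T\otimes\bar T^{-1}=T\Theta\otimes(T\Theta)^{-1}=T\otimes T^{-1}$. It is regular outside $\kappa+r\ZZ$. It is regular on $\kappa$ by Lemma~\ref{lem:inv} applied to $T\Theta$. Since $\bar T(v+r)=h^{-1}\bar T(v)h$, it is entire, with period $Nr$. As $|\epsilon_{ij}|<1$, formula (\ref{eq:R}) shows that $\bar T$ has invertible diagonal limits when ${\rm Im}(v/r)\to\pm\infty$. By Liouville's theorem $\bar T\otimes\bar T^{-1}$ is constant, so the two limits are proportional.

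On $y\otimes e_j$, with $y$ of weight $(\mu_1,\dots,\mu_N)$, the ratio of these limits is $q^{2(k-\mu_j)}$. Since $q$ is not a root of unity, $\mu_1=\dots=\mu_N$. The torus acts semisimply, so it acts trivially on $X_0$. Lemma~\ref{lem:tr}(ii), applied to the coefficients of $X_0$, ends the proof.
\finproof

\begin{lemm}\label{lem:scalar}
Let $T(v)$ be a meromorphic solution of (\ref{eq:RLL}) with $r'=r$, with entries in ${\rm End}\,X$ and $\qdet T=1$. If $T(v)x=x(v)\,\II$ for all $v$, then $x(v+N)=x(v)$.
\end{lemm}

\debproof Put $Y'=T(v)x(w)$ and $Y=T(w)x(v)$. Then $R\,(Y'\otimes\II)=(\II\otimes Y)\,R$, where $R=R(v-w)$. Applying both sides to $e_i\otimes e_i$ shows that $Y'$ and $Y$ are diagonal. The diagonal entries of the relation then give $Y'_{ii}=Y_{jj}$ for all $i,j$. So the space of all such $x$ is stable under $T$, which acts on it as $\lambda(v)\,\II$ for an operator $\lambda(v)$. The relation $\lambda(v)\lambda(v-1)\cdots\lambda(v-N+1)=1$ makes $\lambda$ periodic.
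\finproof

\section{Exchange algebras in $\dey$}

\subsection{Classification of the exchange elements}

Each class lies in one \emph{$r$-orbit} $\kappa+r\ZZ$ and in one \emph{$r^*$-orbit} $\kappa+r^*\ZZ$. We regard the class as an edge joining these two orbits. A finite set $\Sigma$ of classes thus defines a bipartite graph $\Gamma(\Sigma)$, possibly with multiple edges.

Choose a base class $\kappa_\ell$ in each orbit $\ell$. For an $r$-orbit, call $g(u)$ the generating matrix of $H_{\kappa_\ell}$, and extend it to all of $\ell$ by $g(u+r)=h^{-1}g(u)h$. In ordered products, substitute $g(u)L(u)$ for $L(u)$ whenever $u\in\ell$. This defines a left coaction on $\cD$. For an $r^*$-orbit we use in the same way $H^*_{\kappa_\ell}$, the rule $g(u+r^*)=h^{-1}g(u)h$, and the right coaction $L(u)\mapsto L(u)g(u)$. An element is \emph{gauge invariant} if it is invariant under all these coactions.

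Fix total orders on the set of $r$-orbits and on the set of $r^*$-orbits. Given an ordered product $\bL$, sort its factors by $r$-orbit, without changing their order inside an orbit. Let $K$ be the product of the $R_{ij}(u_i-u_j)$ over the inversions of this permutation, taken along a reduced word. Define $K^*$ likewise, from $R^*$ and the $r^*$-orbits. The matrices $K$ and $K^*$ are regular and invertible. By the Yang--Baxter equation and (\ref{eq:detR}), the formula
\[
\Psi(\bL)=K\,\bL\,(K^*)^{-1}
\]
respects the local relations. It defines a linear automorphism $\Psi$ of each $\cD_\Sigma$.

\begin{thm}\label{thm:gauge}
The exchange elements of $\cD_\Sigma$ are exactly the $\Psi(x)$ with $x\in\cD_\Sigma$ gauge invariant. They satisfy
\begin{equation}
L(v)\,\Psi(x)=\Psi\big(\Xi(v)x\big)\,L(v),
\label{eq:exch}
\end{equation}
where $\Xi(v)$ multiplies each factor $L(u)$ by $U_{-m}(u-v)/U^*_{-n}(u-v)$. Here $m$ and $n$ are such that $u-mr$ and $u-nr^*$ lie in the base classes of the two orbits of $u$.

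The graph of the support of an exchange element has no vertex of degree one. In particular, if $\Gamma(\Sigma)$ has no cycle, the exchange elements of $\cD_\Sigma$ are scalars.
\end{thm}

\debproof Put $\bR=R_{10}(u_1-v)\cdots R_{k0}(u_k-v)$. Then $L_0(v)\bL=\bR\,\bL\,L_0(v)(\bR^*)^{-1}$, that is
\begin{equation}
L_{ab}(v)\,y=\sum_{i,j}\big(A_{ai}(v)B_{jb}(v)\,y\big)\,L_{ij}(v)\qquad(y\in\cD_\Sigma).
\label{eq:AB}
\end{equation}
Here $A_{ai}:\bL\mapsto\bR_{ai}\bL$ and $B_{jb}:\bL\mapsto\bL\,((\bR^*)^{-1})_{jb}$, with indices in the space $0$. The entries of $A$ commute with those of $B$, and both matrices are invertible for generic $v$.

Since the $L_{ij}(v)$ are linearly independent, $y$ is an exchange element if and only if $A_{ai}B_{jb}\,y=\delta_{ai}\delta_{jb}\,y(v)$ for some $y(v)$. Applying $B^{-1}$ or $A^{-1}$, we see that $A(v)y$ and $B(v)y$ must both be scalar matrices. This condition is also sufficient, because the entries commute.

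Write $y=\Psi(x)$. Conjugation by $K$ sorts the factors of $\bR$ by orbit. Together with (\ref{eq:per}) this gives
\[
A(v)\,\Psi=\Psi\;\Xi'(v)\prod_\ell T^\ell(v).
\]
Here $T^\ell$ is the monodromy matrix of the coaction at the $r$-orbit $\ell$, and $\Xi'(v)$ multiplies $L(u)$ by $U_{-m}(u-v)$. Hence $A(v)y$ is scalar if and only if $\prod_\ell T^\ell(v)\,x$ is scalar. This certainly holds if $x$ is invariant at all $r$-orbits.

Suppose conversely that it holds. By Lemma~\ref{lem:scalar}, $\prod_\ell T^\ell(v)\,x$ has period $N$. Its poles on a base class $\kappa_\ell$ have real part bounded below, so there are none. The factors belonging to the other orbits are regular on $\kappa_\ell$ and can be cancelled. Thus $T^\ell(v)x$ has no pole on $\kappa_\ell$, and $x$ is invariant at $\ell$ by Lemma~\ref{lem:pole}.

The same argument applies to $B$ and the $r^*$-orbits. The monodromy matrices then appear in the reverse order, and the rescaling is by $U^*_{-n}(u-v)^{-1}$. This proves the classification and (\ref{eq:exch}). At a vertex of degree one the coaction involves a single factor $\cD_\kappa$. By (G1), $\kappa$ is then not in the support.
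\finproof

\subsection{Exchange elements supported on a cycle}

Suppose that $\Gamma(\Sigma)$ is a cycle. Number its edges $\kappa_1,\dots,\kappa_{2p}$, with $\kappa_{2p+1}=\kappa_1$, so that
\[
\kappa_{2j}=\kappa_{2j-1}+n_jr^*,\qquad \kappa_{2j+1}=\kappa_{2j}-m_jr .
\]
Let $\varepsilon_k=1$ if $\kappa_k\prec\kappa_{k-1}$, and $\varepsilon_k=0$ otherwise. Define shifts by $d_1=0$ and
\[
d_{2j}=d_{2j-1}+n_jr^*+N\varepsilon_{2j},\qquad
d_{2j+1}=d_{2j}-m_jr-N\varepsilon_{2j+1}.
\]
Consider the following isomorphisms (odd index) and anti-isomorphisms (even index):
\begin{align*}
\iota_{2j-1}&:\cD_{\kappa_1}(r,r^*)\to\cD_{\kappa_{2j-1}},& L(u)&\mapsto L(u+d_{2j-1})\,h^{n_j},\\
\iota_{2j}&:\cD_{\kappa_1}(r^*,r)\to\cD_{\kappa_{2j}},& L(u)&\mapsto L(u+d_{2j})^{-1}h^{-m_j}.
\end{align*}
For $a\in H_{\kappa_1}$ put $W(a)=\iota_1(a_1)\otimes\cdots\otimes\iota_{2p}(a_{2p})$, each factor being placed in its own slot of $\cD_\Sigma$. The map $W$ is injective by (G2).

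\begin{thm}\label{thm:cycle}
The space $\cD_\Sigma$ contains a non-scalar exchange element if and only if
\begin{equation}
\sum_{j=1}^p(n_jr^*-m_jr)=N\big(\#\{j:m_jr\succ0\}-\#\{j:n_jr^*\prec0\}\big).
\label{eq:cycle}
\end{equation}
In that case $\Psi W$ is a bijection from the polynomial algebra $\cT_{\kappa_1}$ onto the exchange elements of $\cD_\Sigma$.
\end{thm}

\debproof Put $\delta=d_{2p+1}$. This number is rational, and (\ref{eq:cycle}) says that $\delta=0$. We use the maps $\iota_k$ to transport the gauge conditions to the class $\kappa_1$.

At the vertex between $\kappa_{2j-1}$ and $\kappa_{2j}$, write $\tilde g(u)=g(u+d_{2j-1}+n_jr^*)$. The coaction multiplies $\iota_{2j-1}L(u)$ on the right by $\tilde g(u)$, and $\iota_{2j}L(u)$ on the left by $\tilde g(u+N\varepsilon_{2j})^{-1}$. Recall that $S\sigma_N=S^{-1}$. On these two slots the coaction is therefore
\[
x\otimes y\ \mapsto\ x_1\otimes x_2S(y_1)\otimes y_2\qquad\mbox{or}\qquad
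x_1\otimes S^{-1}(y_1)x_2\otimes y_2,
\]
according as $\varepsilon_{2j}=0$ or $1$. The middle factor is the Hopf algebra. At the next vertex one finds in the same way the middle factor $S(x_2)y_1$ or $y_1S^{-1}(x_2)$, according as $\varepsilon_{2j+1}=0$ or $1$. In all four cases the antipode axiom shows that invariance is equivalent to $\sum\Delta x\otimes y=\sum x\otimes\Delta y$.

By (G2), the elements invariant at the first $2p-1$ vertices are exactly the $W(a)$, $a\in H_{\kappa_1}$. At the last vertex the two identifications differ by the shift $\delta$, and the condition becomes
\[
a_1\otimes\sigma_\delta(a_2)=a_2\otimes a_1 .
\]
For $\delta=0$ it says that $a\in\cT_{\kappa_1}$. For $\delta\ne0$, applying the counit gives $\sigma_\delta a=a$. Let $T$ be the monodromy matrix of the coaction $\Delta$. The set of poles of $T(v)a$ on $\kappa_1$ is then invariant under translation by $\pm\delta$. Since it is bounded on the left, it is empty. By Lemma~\ref{lem:pole}, $a$ is a scalar. Theorem~\ref{thm:gauge} ends the proof.
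\finproof

\subsection{Critical lines and higher spin generators}

The operators of \cite{AAFR} involve two classes, one for $L^+$ and one for $L^-$. Two classes $\kappa\prec\kappa'$ form a cycle when $\kappa'=\kappa+mr=\kappa+nr^*$. In this case $\Psi$ is the identity, and $W$ sends $L(u)$ to
\[
\cL(u)=L(u)\,L'(u)^{-1},\qquad L'(u)=h^mL(u+nr^*)\,h^{-n}.
\]
Put $d=nr^*-mr$ and $f(u)=U_m(u+d)/U^*_n(u)$. Relations (\ref{eq:per}) and (\ref{eq:RLL}) give
\[
R_{10}(u-v+d)\,L'_1(u)L_0(v)=f(u-v)\,L_0(v)L'_1(u)\,R^*_{10}(u-v),
\]
and hence
\[
L_0(v)\,\cL_1(u)=f(u-v)\,R_{10}(u-v)\,\cL_1(u)\,R_{10}(u-v+d)^{-1}L_0(v).
\]
The same computation applies to $W(\bL)=\bL\,(\bL')^{-1}$. For all $a\in H_\kappa$, and at every point $v$, we obtain
\begin{equation}
L(v)\,W(a)=W\big(T(v)\Theta(v)a\big)\,L(v).
\label{eq:key}
\end{equation}
Here $\Theta(v)$ is the automorphism $L(u)\mapsto f(u-v)L(u)$ of $H_\kappa$, and $T$ is the monodromy matrix of the coaction
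\begin{equation}
a\ \mapsto\ a_1\,\sigma_dS(a_3)\otimes a_2 .
\label{eq:ad}
\end{equation}
This is the left gauge coaction, transported by $W$. By the proof of Theorem~\ref{thm:cycle}, its invariants are the traces if $d=N$, and the scalars otherwise.

Define $w_s(u)=W(\chi_s(u))$ and $f_{ss'}(u)=\prod_{i=0}^{s-1}\prod_{j=0}^{s'-1}f(u-i+j)$.

\begin{coro}\label{cor:lines}
Two classes $\kappa\prec\kappa'$ support a non-scalar exchange element, of whatever degree, if and only if $\kappa'=\kappa+mr$ and $nr^*-mr=N$ for some integers $m,n$. In that case $L(v)w_s(u)=f_{s1}(u-v)\,w_s(u)L(v)$, and for $u_i\in\kappa$
\begin{equation}
\prod_{i<j}f_{s_is_j}(u_i-u_j)\;w_{s_1}(u_1)\cdots w_{s_k}(u_k)
=W\big(\chi_{s_1}(u_1)\cdots\chi_{s_k}(u_k)\big).
\label{eq:prod}
\end{equation}
The Taylor coefficients of these series, with $1\le s_i\le N-1$, span the exchange elements of $\cD_{\{\kappa,\kappa'\}}$. Their only linear relations come from the symmetry of (\ref{eq:prod}) in the pairs $(s_i,u_i)$.
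\end{coro}

\debproof The exchange relation is (\ref{eq:key}). Formula (\ref{eq:prod}) follows by induction from
\[
W(\chi_s(u)a)=\Tr\big(L^{[s]}(u)\,W(a)\,L'^{[s]}(u)^{-1}\big),
\]
on moving $W(a)$ to the left. The other assertions follow from Theorems~\ref{thm:gauge} and~\ref{thm:cycle} and Lemma~\ref{lem:tr}(i).
\finproof

For $n=1$ and $m=M+1$ the line is $c=-N-Mr$. The series $w_1(u+c)$ is then the operator $t(\beta)$ of \cite{AAFR}, and $f(u)/f(-u)$ is the structure function ${\cal Y}_{N,r,M}$ found there. The $w_s$ are the scaling analogues of the generators of \cite{AFR19}. Every line $nr^*-mr=N$ is covered, since the order can be chosen with $mr\succ0$.

\medskip
\noindent\textbf{Remark:} By Corollary~\ref{cor:lines}, the leading coefficient of $w_1(u)w_1(v)$ at $u-v=\pm1$ is not a combination of $1$ and the $w_s$. The fusion relations of the deformed ${\cal W}_N$ algebra \cite{FF96} therefore do not hold in $\cD$. Note also that the restriction to two classes is essential. A rectangle, with $m_2=-m_1$ and $n_2=-n_1$, satisfies (\ref{eq:cycle}) identically.

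\section{Centre of $\dey$ at an arbitrary level}

In this section the order is chosen with $r\succ0$, so that the operator $t(\beta)$ at $c=-N$ is an ordered product. Let $\Theta_0(v)$ be the automorphism $L(u)\mapsto U(u-v)L(u)$ of $H_\kappa$. Let $\cT^0_\kappa$ be the algebra of traces fixed by all the $\Theta_0(v)$. It contains for instance the coefficients of $\chi_1(u)\chi_1(u+1)\cdots\chi_1(u+N-1)$.

\begin{thm}\label{thm:centre}
An element $x\in\cD$ is central as soon as $L(v)x$ has no pole. The centre is as follows.
\begin{itemize}
\item[(i)] For $c=-N$ it is the polynomial algebra freely generated by the Taylor coefficients, at all points of $\CC$, of the series $w_1,\dots,w_{N-1}$ with $m=n=1$.
\item[(ii)] For $c=2r+N$ it is $\bigotimes_\kappa W(\cT^0_\kappa)$, where $W$ is formed with $m=1$, $n=-1$.
\item[(iii)] For every other value of $c$ it is $\CC$.
\end{itemize}
\end{thm}

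\debproof Let $\cT'_\kappa$ denote $\cT_\kappa$ in case (i) and $\cT^0_\kappa$ in case (ii).

\step1 \emph{The elements $W(a)$, $a\in\cT'_\kappa$, are central.} One has $f=1$ in case (i) and $f(u)=U(u)U(u+r)$ in case (ii). So (\ref{eq:key}) gives $L(v)W(a)=W(a)L(v)$. One of the two sides is ordered, unless the class of $v$ lies strictly between $\kappa$ and $\kappa+r$. In that case it is linked to neither of them. Hence there is no pole.

It follows that the product of $W(a)$ with any element of $\cD$ is regular, since $W(a)$ can be moved to its ordered position. As in (\ref{eq:prod}), $W$ is multiplicative on $\cT'_\kappa$. The $W(\cT'_\kappa)$ thus generate a commutative algebra $Z$ of central elements. In case (iii) we set $Z=\CC$.

\step2 \emph{Reduction to two classes.} Let $x$ be a non-scalar element such that $L(v)x$ has no pole. Let $\kappa$ be the least class of its support $\Sigma$. Let $\kappa'$ be the least class above $\kappa$ which is linked to $\kappa$, and put $\Sigma'=\Sigma\setminus\{\kappa,\kappa'\}$. A class of $\Sigma'$ lying below $\kappa'$ is too close to $\kappa'$ to be linked to it. We can therefore write $x=\sum z_iy_i$, with $z_i\in\cD_\kappa\otimes\cD_{\kappa'}$ and with linearly independent $y_i\in\cD_{\Sigma'}$. For each $z=z_i$, the product $L(v)z$ has no pole on $\kappa'$.

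Suppose that $\kappa'$ lies in only one of the two orbits of $\kappa$. By (\ref{eq:AB}), $L(v)z$ is obtained by applying to $z$ the matrix product $A(v)L(v)B(v)$, where $A$ and $B$ act on $\cD_\kappa$ and $L(v)$ multiplies $\cD_{\kappa'}$ on the left. One of $A$ and $B$ is regular on $\kappa'$. We cancel it, and then we cancel $L(v)$. Lemma~\ref{lem:pole} applies to the remaining factor, and (G1) gives $z\in1\otimes\cD_{\kappa'}$. This contradicts $\kappa\in\Sigma$.

So $\kappa'$ lies in both orbits. By its minimality, $\kappa'=\kappa+r=\kappa+nr^*$ with $n=\pm1$.

\step3 \emph{The value of $c$.} By (G3), multiplication gives a bijection
\begin{equation}
W(H_\kappa)\otimes\cD_{\succ\kappa}\ \longrightarrow\ \cD_\kappa\otimes\cD_{\succ\kappa},
\label{eq:free}
\end{equation}
where $\cD_{\succ\kappa}$ consists of the elements supported above $\kappa$. Write $z=\sum_jW(a^j)\,b^j$, with linearly independent $b^j\in\cD_{\kappa'}$. Use (\ref{eq:key}) and cancel $L(v)$. We find that each $T(v)\Theta(v)a^j$ has no pole on $\kappa+r$. By Lemma~\ref{lem:pole}, the $a^j$ are invariant under (\ref{eq:ad}). They cannot be scalars for every $z=z_i$, since $\kappa\in\Sigma$. Hence $nr^*-r=N$, and the $a^j$ are traces. For $n=1$ this means $c=-N$, and for $n=-1$ it means $c=2r+N$. This proves (iii).

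In case (ii) we also know that $\Theta(v)a^j=\Theta_0(v)\Theta_0(v-r)a^j$ has no pole on $\kappa+r$. The poles of $\Theta_0(v)^{\pm1}$ lie in $\kappa$, so $\Theta_0(v)a^j$ is entire. It has period $N$ and tends to $a^j$ when ${\rm Im}\,v\to\pm\infty$, so it equals $a^j$. Thus $a^j\in\cT'_\kappa$ in both cases.

\step4 \emph{Induction on the support.} We first check that $\kappa'\in\Sigma$. Otherwise each $z_i$ has the form $z\otimes1$, and the inverse map in (G3) sends it to $\Delta z$. The first legs of $\Delta z$ span a space $C$ of traces with $\Delta C\subset C\otimes H_\kappa$. Such a space is a cocommutative subcoalgebra, so $C\subset\CC1$ by Lemma~\ref{lem:tr}(ii). Then $z$ is a scalar by (G1), which again contradicts $\kappa\in\Sigma$.

By Step 3 we can now write $x=\sum_jW(a^j)\,x^j$, with linearly independent $a^j\in\cT'_\kappa$ and with $x^j\in\cD_{\Sigma\setminus\{\kappa\}}$. On classes $\preceq\kappa$ the products $L(v)x^j$ are ordered, hence regular. On classes $\succ\kappa$ they are regular because $L(v)x=\sum_jW(a^j)L(v)x^j$ and (\ref{eq:free}) is injective. By induction on the size of the support, $x^j\in Z$. Hence $x\in Z$.

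Finally, repeated use of (\ref{eq:free}) shows that the product map $\bigotimes_\kappa\cT'_\kappa\to Z$ is injective. Lemma~\ref{lem:tr}(i) then gives the generators in (i).
\finproof

\section{Conclusion}

For irrational $r$ and $r^*$, we have described the exchange elements and the centre of $\dey$ at every level. Among operators involving two classes, the lines of \cite{AAFR} and their two-integer extension are the only possibilities, and the higher spin series generate all solutions freely. These series exhaust the centre at $c=-N$. The only other level with a non-trivial centre is $c=2r+N$, which under our assumptions requires $r$ to be non-real.

Three questions are not settled here. For rational $r$, which includes the Abelian points $2r\in N\ZZ$ of \cite{AAFR}, the singularities of $R$ and $R^*$ inside a class do not match in general, and a different definition of the algebra is needed. For a graph with several cycles, Theorem~\ref{thm:gauge} identifies the exchange elements, but we have not given generators for them. Lastly, we make no claim about the completions obtained from Fourier modes as in \cite{KLP}.

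\end{document}
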